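# Instanton moduli spaces, $\mathscr W$-algebras and the Weyl group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Braverman, Finkelberg and Nakajima which identifies the localized equivariant intersection cohomology of framed Uhlenbeck spaces of type $ADE$ with a Verma module over a $\mathscr W$-algebra, the Poincaré pairing with the Kac–Shapovalov form, and the fundamental classes with a Whittaker vector. The main tool is the absence of poles in pairings with Weyl group invariant classes.

## 1. Introduction

The aim of this paper is to simplify the proof of [BFN, Theorem 1.4.1], which describes the equivariant intersection cohomology of instanton moduli spaces by means of $\mathscr W$-algebras. We recall the objects involved in §§1.1–1.3 and state the theorem in §1.4. Earlier work is discussed in §1.5, and the argument is outlined in §1.6.

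### 1.1. Uhlenbeck spaces

Let $G$ be an almost simple, simply connected complex group of type $ADE$, with Lie algebra $\mathfrak g$, maximal torus $T$, Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Let $h$ be the Coxeter number and $d_1\le\dots\le d_\ell$ the exponents. The value $h-1$ is taken by $d_\ell$ only. We identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form $u\cdot u'$ for which roots have square length $2$.

Let $\operatorname{Bun}^d_G$ be the moduli space of $G$-bundles on $\mathbb P^2$ of instanton number $d$, framed at infinity. Its Uhlenbeck partial compactification [BFG] is
$$\mathcal U^d=\mathcal U^d_G=\bigsqcup_{d'\le d}\operatorname{Bun}_G^{d'}\times S^{d-d'}\mathbb A^2 .$$
It is acted on by $\mathbb G=G\times(\mathbb C^*)^2$ and by $\mathbb T=T\times(\mathbb C^*)^2$.

### 1.2. Main geometric object

Write $(\mathbf a,\varepsilon_1,\varepsilon_2)$ for a point of $\operatorname{Lie}\mathbb T$. Put $\mathbf A=\mathbb C[\varepsilon_1,\varepsilon_2]$, $\mathbf A_T=\mathbf A[\mathfrak h]$ and $\mathbf A_G=\mathbf A_T^W$, with fraction fields $\mathbf F,\mathbf F_T,\mathbf F_G$. The group $W$ acts semilinearly on
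$$V=\bigoplus_dV^d,\qquad V^d=\operatorname{IH}^*_{\mathbb T}(\mathcal U^d)\otimes_{\mathbf A_T}\mathbf F_T ,$$
and its invariants form the space
$$M_{\mathbf F_G}(\mathbf a)=\bigoplus_d\operatorname{IH}^*_{\mathbb G}(\mathcal U^d)\otimes_{\mathbf A_G}\mathbf F_G .$$
Let $|1^d\rangle$ be the unit class and $\langle\ ,\ \rangle$ the Poincaré pairing.

Let $\tau$ be an automorphism of $G$ acting on $T$ by inversion. The *twisted Poincaré pairing* is $(y,y')=\langle\tau y,y'\rangle$. It is antilinear in $y$ for the involution $\bar\varphi(\mathbf a)=\varphi(-\mathbf a)$ of $\mathbf F_T$. It is $W$-equivariant, because $\tau$ acts trivially on $W$. The convention of [BFN] has an extra sign $(-1)^{dh}$, which makes no difference (Remark 7.3).

### 1.3. Main algebraic object

Put $k=-h-\varepsilon_2/\varepsilon_1$, and let $\mathscr W$ be the algebra $\mathscr W_k(\mathfrak g)$ with scalars extended to $\mathbf F$. It is freely generated by fields $W^{(\kappa)}$ of conformal weights $d_\kappa+1$, where $1\le\kappa\le\ell$. The Verma module $M(\lambda)$ has a PBW basis of ordered monomials in the modes $W^{(\kappa)}_{-n}$, $n>0$.

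For a state $w$ of weight $\Delta$ put
$$\theta(w_n)=(-1)^\Delta(e^{L_1}w)_{-n}.$$
For $\lambda=\mathbf a/\varepsilon_1-\rho$, the *Kac–Shapovalov form* is the form on $M(\lambda)$ which is antilinear in the first argument, equals $1$ on the highest weight vector, and makes $\theta(w_n)$ adjoint to $w_n$. Equivalently, it is the pairing of the Verma modules attached to $-\mathbf a$ and $\mathbf a$.

### 1.4. The main result

**Theorem 1.1** (Braverman–Finkelberg–Nakajima). *The algebra $\mathscr W_k(\mathfrak g)$ acts on $M_{\mathbf F_G}(\mathbf a)$ with the following properties.*

1. *Over $\mathbf F_T$ this module is the Verma module $M(\lambda)$, where $\lambda=\mathbf a/\varepsilon_1-\rho$.*
2. *The twisted Poincaré pairing is the Kac–Shapovalov form.*
3. *The grading by $d$ is the grading by $L_0$.*
4. *For $d\ge1$ and $n>0$,*
$$W^{(\kappa)}_n|1^d\rangle=\begin{cases}\varepsilon_1^{-1}\varepsilon_2^{1-h}\,|1^{d-1}\rangle&\text{if }\kappa=\ell,\ n=1,\\0&\text{otherwise.}\end{cases}$$

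As in [BFN, §8.3], statement (4) includes the normalization of $W^{(\ell)}$ by a factor in $\mathbb C(k)^*$. The generators are otherwise arbitrary. In [BFN] the formula is proved up to sign, and no sign appears in our argument. The refinement without localization is obtained in §7.3.

### 1.5. Relation to previous works

The theorem originates in [AGT], and the Whittaker condition was proposed in [Ga, KMST]. Type $A$ is due to Maulik–Okounkov [MO] and Schiffmann–Vasserot [SV]. In types $D$ and $E$ the only proof we know is that of [BFN], surveyed in [N3].

We keep the framework of [BFN]. The following ideas come from there:

- the use of hyperbolic restriction, begun in [N2], together with Thom classes and factorization, to produce a Fock space;
- the comparison of denominators for opposite chambers [BFN, §3.6];
- passing to a limit in the Yang–Baxter equation [BFN, §7.7];
- obtaining the Whittaker condition from a degree count, and its constant from factorization at $\varepsilon_1=\varepsilon_2=0$ [BFN, §8].

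The reduction of a geometric Weyl group action to rank one appears earlier in [BF] and [MO].

Three substantial parts of the original proof become unnecessary:

- the dimension estimates through Zastava spaces, which give perversity [BFN, Appendix A];
- stable envelopes in rank three, with the study of irreducible components and polarizations which gives the Heisenberg relations [BFN, §§4.9–4.13, §5];
- the integral form of the $\mathscr W$-algebra and its degenerations, which give the Whittaker condition [BFN, Appendix B, §§8.4–8.8].

No statement of [BFN] is used in our proof of Theorem 1.1. We use the basic results of [BFG], Braden's theorem, the Feigin–Frenkel embedding and the rank two case of [MO]. All of these are also used in [BFN], and they are stated below.

### 1.6. Sketch of the proof

Coordinates of an intersection cohomology class with respect to the attracting set have poles only along walls of one sign. The longest element of $W$ reverses this sign. Hence pairing with a $W$-invariant vector having polynomial coordinates creates no poles (Lemma 3.4). We use this twice.

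1) The hyperbolic restriction is a symmetric algebra on summands supported on the diagonals. A summand of negative degree would be $W$-invariant, and the absence of poles would contradict the support condition for $\operatorname{IC}$. This gives perversity, and shows that the generators contain no $W$-invariants.

2) Each simple reflection acts by a Virasoro reflection operator. Limits of the braid relations identify the generators with copies of $\mathfrak h$. The $\mathscr W$-algebra then acts and commutes with $W$.

3) The pairing of $|1^d\rangle$ with a PBW vector has no poles in $\mathbf a$. With one exception it decays at infinity, so it vanishes. This is the Whittaker condition.

### 1.7. Organization and conventions

Section 2 collects known facts, and Section 3 treats localization. Steps 1), 2) and 3) occupy Section 4, Sections 5–6 and Section 7 respectively.

Coefficients are complex. The sheaf $\operatorname{IC}^d=\operatorname{IC}(\mathcal U^d)$ is perverse, so $|1^d\rangle$ has degree $-2dh$. Morphisms between perverse sheaves that are equivariant for a connected group are automatically equivariant. If the group acts trivially, the equivariant structure is the trivial one.

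## 2. Preliminaries

### 2.1. Stratification, factorization and stalks

We need the following results of [BFG, §§6–7].

**(U1)** $\mathcal U^d$ is irreducible and affine of dimension $2dh$, and $\operatorname{Bun}^d_G$ is smooth and open in it. Adding points defines finite maps $\mathcal U^{d'}\times S^{d-d'}\mathbb A^2\to\mathcal U^d$. The group $\operatorname{Aut}G$ and the affine transformations of $\mathbb A^2$ act, and dilations contract $\mathcal U^d$ to the point $d\cdot0$. A root subgroup $SL(2)\subset G$ induces a closed embedding $\mathcal U^d_{SL(2)}\to\mathcal U^d$.

**(U2)** There is an $\operatorname{Aut}G$-invariant map $\mathcal U^d\to S^d\mathbb A^1$, given on points of $\mathbb A^2$ by the first coordinate. Call a tuple in $\prod_j\mathcal U^{n_j}$ *disjoint* if the corresponding divisors are disjoint. On the disjoint locus there is an étale *gluing map* to $\mathcal U^{\sum n_j}$, which is a base change of the addition of divisors. Gluing is associative, commutative, $\operatorname{Aut}G$-equivariant, and compatible with the maps in (U1).

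**(U3)** [BFG, Theorem 7.10] The stalk of $\operatorname{IC}^d$ at any point $(\mathcal E,\sum m_jx_j)$, with the $x_j$ distinct, lies in even degrees. Its total dimension is $\prod_jp_\ell(m_j)$, where
$$\sum_mp_\ell(m)q^m=\prod_{n>0}(1-q^n)^{-\ell}.$$

By contraction, $\operatorname{IH}^*_{\mathbb T}(\mathcal U^d)$ is the equivariant stalk at $d\cdot 0$. It is therefore free over $\mathbf A_T$, and the Poincaré pairing on $V^d$ is nondegenerate. For $d>0$ the *diagonal* $\{d\cdot x\}\cong\mathbb A^2$ is a non-open stratum of dimension $2$. The support condition for $\operatorname{IC}^d$ thus gives:
$$\operatorname{IH}^*_{\mathbb T}(\mathcal U^d)\text{ is generated in degrees }<-2\qquad(d>0).\tag{2.1}$$

### 2.2. Free fields

Put $Q=\varepsilon_1+\varepsilon_2$. Consider the Heisenberg algebra
$$[P_m(u),P_n(u')]=-m\,\delta_{m+n,0}\,\frac{u\cdot u'}{\varepsilon_1\varepsilon_2}\qquad(u,u'\in\mathfrak h).$$
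The elements $J_n=\varepsilon_2P_n$ are the usual generators of level $k+h$. Let $\mathcal F$ be the Fock module over $\mathbf F_T$ with vacuum $|\mathbf a\rangle$ on which
$$P_0(u)=\frac{(\mathbf a-Q\rho)\cdot u}{\varepsilon_1\varepsilon_2}.$$
The *Fock form* is antilinear in the first argument, equals $1$ on the vacuum, and makes $-P_{-n}(u)$ adjoint to $P_n(u)$ for $n\ne0$. For each simple root we have Virasoro operators
$$L^i_n=-\frac{\varepsilon_1\varepsilon_2}4\sum_m:\!P_m(\alpha_i)P_{n-m}(\alpha_i)\!:-\frac{n+1}2\,Q\,P_n(\alpha_i).$$
The following facts are due to Feigin and Frenkel; see [FB, Ch. 15] and [Ar, §§4.16, 5].

**(W1)** $\mathscr W$ is a vertex subalgebra of the Heisenberg vertex algebra. For every $i$ it lies in the subalgebra generated by $L^i$ and the $P(u)$ with $u\perp\alpha_i$. Its conformal vector is given by
$$L_n=-\frac{\varepsilon_1\varepsilon_2}2\sum_m:\!P_m\cdot P_{n-m}\!:-(n+1)QP_n(\rho).$$

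**(W2)** The vacuum $|\mathbf a\rangle$ has highest weight $\lambda=\mathbf a/\varepsilon_1-\rho$. The field $W^{(\kappa)}$ equals $:\!I^{(\kappa)}(J)\!:$ plus terms of degree at most $d_\kappa$ in $J$ and its derivatives. Here the $I^{(\kappa)}$ are basic $W$-invariant polynomials of degrees $d_\kappa+1$, with coefficients in $\mathbb C(k)$.

**Lemma 2.1.** *The homomorphism $M(\lambda)\to\mathcal F$ is an isomorphism. It takes the Kac–Shapovalov form to the Fock form.*

*Proof.* For $n>0$, the mode $W^{(\kappa)}_{-n}$ has degree $d_\kappa$ in $\mathbf a$. By (W2) its leading term is $P_{-n}(\nabla I^{(\kappa)}(\mathbf a))$, up to a factor in $\mathbf F^*$. The gradients $\nabla I^{(\kappa)}(\mathbf a)$ form a basis of $\mathfrak h\otimes\mathbf F_T$. So the leading terms of the PBW vectors form a basis of $\mathcal F$, and hence so do the PBW vectors.

The formula for $\theta$ defines a module structure on the graded dual of any module over the Heisenberg vertex algebra [FHL, §5.2]. With the conformal vector of (W1) it gives
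$$\theta(P_n(u))=-P_{-n}(u)-\delta_{n,0}\frac{2Q\,\rho\cdot u}{\varepsilon_1\varepsilon_2}.$$
Since $\theta(P_0(u))$ acts by $\overline{P_0(u)}$, these are the adjoints for the Fock form. The Fock form therefore identifies the dual module with the Fock module of $-\mathbf a$. Now restrict to $\mathscr W$. ∎

### 2.3. Reflection operators

First take $\mathfrak g=\mathfrak{sl}_2$ and put $x=\alpha(\mathbf a)$. For $n\neq0$, the operator $L_n$ is $-\frac x2P_n(\alpha)$ plus an operator independent of $x$. So for a partition $\mu$ with $r$ parts,
$$L_{-\mu}|\mathbf a\rangle=(-x/2)^r\bigl(P_{-\mu}(\alpha)+O(x^{-1})\bigr)|\mathbf a\rangle .$$
Define $R(x)$ by requiring that the semilinear map $v(x)\mapsto R(x)v(-x)$ fix all these basis vectors. This map commutes with every $L_n$, because the highest weight $(Q^2-x^2)/4\varepsilon_1\varepsilon_2$ is even in $x$. The displayed formula shows that $R(\infty)$ exists and is the automorphism $P_{-n}\mapsto-P_{-n}$.

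For general $\mathfrak g$, let $R_i(x)$ act as $R(x)$ on the oscillators $P_{-n}(\alpha_i)$ and trivially on the orthogonal oscillators. Put
$$(S_iv)(\mathbf a)=R_i(\alpha_i(\mathbf a))\,v(s_i\mathbf a).$$
By (W1), **$S_i$ commutes with all modes of $\mathscr W$**. If $w\in W$ satisfies $w\alpha_j=\alpha_i$, and $w$ acts on the oscillators through $\mathfrak h$, then
$$R_i(x)=wR_j(x)w^{-1}.\tag{2.2}$$

## 3. Localization

### 3.1. Hyperbolic restriction

Let $\gamma$ be a cocharacter of $T$ with centralizer $L$. Let $Y\subset\mathcal U^d$ be its fixed locus and $\mathcal A$ its attracting set, which is closed. We have inclusions $i\colon Y\to\mathcal A$, $j\colon\mathcal A\to\mathcal U^d$ and the limit map $p\colon\mathcal A\to Y$.

The hyperbolic restriction is $\Phi_\gamma=i^*j^!\cong p_*j^!$. The cohomology of $\Phi_\gamma\operatorname{IC}^d$ is intersection cohomology with supports in $\mathcal A$, so *forgetting supports* maps it to $\operatorname{IH}^*(\mathcal U^d)$. All of this is $L\times(\mathbb C^*)^2$-equivariant and commutes with gluing.

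We use Braden's theorem [Br, Theorems 1, 2, 8] in the following form.

**(B)** $\Phi_\gamma\operatorname{IC}^d$ is a direct sum of shifted simple perverse sheaves, and its Verdier dual is $\Phi_{-\gamma}\operatorname{IC}^d$.

Normality is not needed, since $\mathcal U^d$ embeds equivariantly in a vector space. Applying Braden's theorem to finite-dimensional approximations of the Borel construction, as in [BL, §5.3], gives the decomposition in the $L\times(\mathbb C^*)^2$-equivariant category.

Fix a closed embedding of $\mathcal U^d$ in a representation of $\mathbb T$, sending $d\cdot 0$ to the origin. By contraction, we may assume that all its weights $\chi(\mathbf a)+m\varepsilon_1+n\varepsilon_2$ have $m+n>0$. Let $f\in\mathbf A_T$ be the product of those weights with $\langle\chi,\gamma\rangle<0$.

**Lemma 3.1.** *The element $f$ annihilates the cone of $j_*j^!\operatorname{IC}^d\to\operatorname{IC}^d$ in the $\mathbb T$-equivariant category. In particular, forgetting supports is an isomorphism after inverting $f$.*

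*Proof.* The cone is a direct image from $\mathcal U^d\setminus\mathcal A$. This set is covered by the open sets on which one of the coordinates with $\langle\chi,\gamma\rangle<0$ is invertible. On each of them the corresponding weight vanishes in equivariant cohomology. Hence $f=0$ in $H^*_{\mathbb T}(\mathcal U^d\setminus\mathcal A)$. ∎

**Corollary 3.2.** *At every point of $Y$, the stalks of $\Phi_\gamma\operatorname{IC}^d$ and $\operatorname{IC}^d$ have the same total dimension.*

*Proof.* Take cohomology of the stalks equivariantly for $\mathbb C^*$ acting through $\gamma$. Both modules are free of rank equal to the total dimension, the first by (B) and the second by the evenness in (U3). The restriction of $f$ to this $\mathbb C^*$ is nonzero, so the ranks agree. ∎

### 3.2. Fixed points and associativity

Let $\varsigma=\pm1$ be a sign, to be fixed in §5.1. We use the cocharacters $\gamma_T=2\varsigma\rho^\vee$ and $\gamma_i=\varsigma(2\rho^\vee-\alpha_i^\vee)$. Their centralizers are $T$ and the Levi subgroups $L_i$, with $[L_i,L_i]\cong SL(2)$. For $L=T$ or $L_i$, write $Y^d_L$ for the fixed locus and $K_L^d$ for the hyperbolic restriction of $\operatorname{IC}^d$. Put $K^d=K^d_T$. Let $\Phi'$ be hyperbolic restriction from $Y^d_{L_i}$ with respect to $\varsigma\alpha_i^\vee$.

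**Lemma 3.3.** *We have $Y_T^d=S^d\mathbb A^2$, $Y^d_{L_i}=\mathcal U^d_{SL(2)}$ and $K^d\cong\Phi'K^d_{L_i}$. The last isomorphism is compatible with gluing and with forgetting supports.*

*Proof.* A framed bundle has no nontrivial automorphisms. So if it is fixed by $\gamma$, then $\gamma$ extends uniquely to a one-parameter group of bundle automorphisms. This reduces the structure group to $L$, and further to $[L,L]$, because framed torus bundles are trivial. As $G$ is simply laced, the instanton number is preserved. This describes the fixed loci.

A point is attracted by $\gamma$ exactly when $\langle\chi,\gamma\rangle\ge0$ for the weights $\chi$ of its nonzero coordinates. This condition does not change within an open Weyl chamber. Otherwise it would hold for some rational regular $\gamma$ with equality for one such $\chi\ne0$, and the limit point would be fixed by $\gamma$ but not by $T$.

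We may thus replace $\gamma_T$ by $N\gamma_i+\varsigma\alpha_i^\vee$ with $N\gg0$. Its attracting set is the preimage, under the limit map of $\gamma_i$, of the attracting set of $\varsigma\alpha_i^\vee$ in $Y^d_{L_i}$. The isomorphism follows by base change. ∎

### 3.3. Absence of poles

Since $\mathcal U^d$ is affine, the attracting sets of $\gamma$ and $-\gamma$ intersect in $Y$. Cup product with supports therefore gives a morphism to the dualizing complex,
$$b\colon\Phi_{-\gamma}\operatorname{IC}^d\otimes\,\Phi_\gamma\operatorname{IC}^d\to\omega_Y .\tag{3.1}$$
It commutes with gluing, and $\langle y,y'\rangle=\int_Yb(y,y')$ in localized cohomology.

The automorphism $\tau$ exchanges the two attracting sets and fixes $S^d\mathbb A^2$ pointwise. By (B), the complex $K^d$ is thus Verdier self-dual.

From now on $f$ is the element attached to $\gamma_T$. We regard classes in $H^*_{\mathbb T}(K^d)$ as elements of $V^d$ by forgetting supports.

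**Lemma 3.4.** *Let $v\in V^d$ be $W$-invariant. If $(y,v)\in\mathbf A_T$ for all $y\in H^*_{\mathbb T}(K^d)$, then $(y,v)\in\mathbf A_T$ for all $y\in\operatorname{IH}^*_{\mathbb T}(\mathcal U^d)$.*

*Proof.* By Lemma 3.1, $(y,v)\in\mathbf A_T[1/\bar f]$ for every $y\in\operatorname{IH}^*_{\mathbb T}(\mathcal U^d)$. Let $w_0$ be the longest element of $W$. Then also
$$(y,v)=w_0(w_0^{-1}y,v)\in\mathbf A_T[1/w_0\bar f].$$
All linear factors of $\bar f$ and $w_0\bar f$ have $m+n>0$. Since $w_0\gamma_T=-\gamma_T$, the number $\langle\chi,\gamma_T\rangle$ is positive for the factors of $\bar f$ and negative for those of $w_0\bar f$. So the two polynomials are coprime. ∎

Let $\delta_d$ be the constant sheaf on the diagonal, shifted by $2$. A morphism $e\colon\delta_d[-\nu]\to K^d$ defines a class $[e]=e(1)$ of degree $\nu-2$.

**Lemma 3.5.** *Let $d>0$ and $\nu\le0$. If $e\colon\delta_d[-\nu]\to K^d$ is a split injection in the $\mathbb T$-equivariant category, then $[e]\in V^d$ is not $W$-invariant.*

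*Proof.* The class $v=\varepsilon_1\varepsilon_2[e]$ has degree $\nu+2$. It is nonzero in $V^d$, because $e$ is split. For $y\in H^*_{\mathbb T}(K^d)$, the class $b(\tau y,[e])$ is pushed forward from the diagonal $\mathbb A^2$. Hence $(y,v)\in\mathbf A_T$.

Suppose that $v$ is invariant. By Lemma 3.4, $(y,v)$ is a polynomial for every $y\in\operatorname{IH}^*_{\mathbb T}(\mathcal U^d)$. For the generators in (2.1) it has negative degree, so it is zero. This contradicts nondegeneracy. ∎

## 4. Hyperbolic restriction on Uhlenbeck spaces

### 4.1. Thom classes and products

For $L=L_i$ put $r_L=1$ and $\operatorname{IC}_L^d=\operatorname{IC}(\mathcal U^d_{SL(2)})$. The attracting and repelling normal bundles of $\operatorname{Bun}^d_{SL(2)}$ in $\operatorname{Bun}^d_G$ are exchanged by $\tau$, so they have equal rank. The Thom isomorphism therefore identifies $\operatorname{IC}^d_L$ with $K^d_L$ over $\operatorname{Bun}^d_{SL(2)}$. By (B) it extends uniquely to an injection
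$$t\colon\operatorname{IC}^d_L\to{}^pH^0K_L^d .$$
The maps $t$ commute with gluing, since Thom classes are multiplicative. For $L=T$ put $r_L=0$, $\operatorname{IC}^0_T=\mathbb C$, $\operatorname{IC}_T^d=0$ for $d>0$, and let $t$ be the obvious map.

For $n>0$ define
$$E_L^n=\operatorname{Hom}(\delta_n,{}^pH^0K_L^n),\qquad E^n=E^n_T .$$
Let $\mu=(\mu_1,\dots,\mu_r)$ be a partition of $d-d'$. Consider the finite map
$$\operatorname{add}\colon Y_L^{d'}\times(\mathbb A^2)^r\to Y_L^d,\qquad(y,x_1,\dots,x_r)\mapsto y+\textstyle\sum\mu_jx_j,$$
and the perverse sheaf $\mathcal P=\operatorname{IC}_L^{d'}\boxtimes\,\mathbb C[2r]$ on its source.

If $\mathcal K$ is a semisimple perverse sheaf on $Y^d_L$, then a morphism $\operatorname{add}_*\mathcal P\to\mathcal K$ is the same as a morphism $\mathcal P\to\operatorname{add}^!\mathcal K$ over any given dense open subset. For the preimage of an open subset, this holds because $\operatorname{add}_*\mathcal P$ is semisimple and each summand is supported on the whole image. Every dense open subset contains such a preimage, and restriction to it is injective because $\mathcal P$ is simple and $\operatorname{add}^!\mathcal K$ lies in perverse degrees $\ge0$.

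Given $e_j\in E_L^{\mu_j}$, we can thus define the *product*
$$t\,e_1\cdots e_r\colon\operatorname{add}_*\mathcal P\to{}^pH^0K^d_L$$
as the morphism which equals $t\boxtimes e_1\boxtimes\dots\boxtimes e_r$ on the disjoint locus. It is symmetric in the $e_j$. Taking coinvariants for permutations of equal parts, we obtain
$$N_L^d:=\bigoplus_{d',\,\mu}\bigl(\operatorname{add}_*\mathcal P\otimes E_L^{\mu_1}\otimes\dots\otimes E_L^{\mu_r}\bigr)_{\operatorname{Aut}\mu}\longrightarrow{}^pH^0K_L^d.\tag{4.1}$$
This map is injective. Indeed, different pairs $(d',\mu)$ give different supports, and at a general point of each support the map is the external product of $t$ and the injections $E^n_L\otimes\delta_n\to{}^pH^0K^n_L$.

### 4.2. Perversity

**Proposition 4.1.** *Let $L$ be $T$ or one of the $L_i$, and let $d>0$.*

1. *$K^d_L$ is perverse, (4.1) is an isomorphism, and $\dim E^d_L=\ell-r_L$.*
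2. *Let $u^d$ span the space $E^d$ for $SL(2)$, and put $u_i^d=\Phi'(t)\,u^d$. Then $E^d=\mathbb Cu^d_i\oplus E^d_{L_i}$ for every $i$, and $\bigcap_iE^d_{L_i}=0$.*

*Proof.* We use induction on $d$.

*Step 1: reduction to the diagonal.* Let $N'$ be $N_L^d$ without the term $E^d_L\otimes\delta_d$. By (B) and the injectivity of (4.1), $K^d_L\cong N'\oplus K'$ for some semisimple complex $K'$.

Consider a point $(\mathcal E,\sum m_jx_j)$ off the diagonal, so that all $m_j<d$. The stalk of $N'$ is a sum over the ways of sharing each $m_j$ between $\operatorname{IC}_L$ and the symmetric algebra of $\bigoplus_nE^n_L$. By (U3) for $SL(2)$ and the induction hypothesis, its dimension is
$$\prod_j\ \sum_{m'+m''=m_j}p_{r_L}(m')\,p_{\ell-r_L}(m'')=\prod_jp_\ell(m_j).$$
On the diagonal the same count gives $p_\ell(d)-(\ell-r_L)$.

By Corollary 3.2 and (U3), $K'$ is supported on the diagonal, where its stalks have dimension $\ell-r_L$. Its simple summands are equivariant under translations. So $K'$ is a sum of $\ell-r_L$ shifts of $\delta_d$, and it remains to show that the shifts are zero.

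*Step 2: the shifts.* For $G=SL(2)$ and $L=T$ there is a single summand, and self-duality of $K^d$ puts it in degree $0$. This proves the proposition for $SL(2)$.

For general $G$ and $L=L_i$, the complex $\Phi'N'$ is then perverse. Indeed, $\Phi'(\operatorname{add}_*\mathcal P)=\operatorname{add}_*(\Phi'\operatorname{IC}^{d'}_L\boxtimes\,\mathbb C[2r])$. Also $\Phi'K'=K'$. By Lemma 3.3,
$${}^pH^\nu K^d={}^pH^\nu K^d_{L_i}\qquad\text{for all }\nu\ne0\text{ and all }i.$$

Suppose that $K^d$ is not perverse. By self-duality, its lowest perverse degree $\nu$ is negative. A nonzero map $\delta_d\to{}^pH^\nu K^d$ gives a split injection $e\colon\delta_d[-\nu]\to K^d$. As $\nu$ is also the lowest degree of $K^d_{L_i}$, this morphism is $\Phi'$ of an $L_i\times(\mathbb C^*)^2$-equivariant morphism $\delta_d[-\nu]\to K^d_{L_i}$. Hence $[e]$ is fixed by $s_i$. This holds for every $i$, contrary to Lemma 3.5. So $K^d$ and all the $K^d_{L_i}$ are perverse, which proves (1).

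*Step 3: the generators.* Apply $\Phi'$ to (4.1) for $L_i$. Only the terms $\operatorname{IC}^d_{L_i}$ and $E^d_{L_i}\otimes\delta_d$ give summands supported on the diagonal. This yields the decomposition in (2). A vector in $\bigcap_iE^d_{L_i}$ has a $W$-invariant class, as in Step 2, so it is zero by Lemma 3.5. ∎

### 4.3. The Fock space and its pairing

Put $E=\bigoplus_nE^n$ and $E_{L_i}=\bigoplus_nE^n_{L_i}$, with $E^n$ in instanton number $n$. The module $H^*_{\mathbb T}((\mathbb A^2)^r)$ is free on the symmetric class $1$. So Proposition 4.1 gives
$$\bigoplus_dH^*_{\mathbb T}(K^d)=\mathbf A_T\otimes\operatorname{Sym}E,\qquad V=\mathbf F_T\otimes\operatorname{Sym}E.\tag{4.2}$$
A monomial with $r$ factors has cohomological degree $-2r$.

**Lemma 4.2.**

1. *With respect to $\operatorname{Sym}E=\mathbb C[u_i^1,u_i^2,\dots]\otimes\operatorname{Sym}E_{L_i}$, the reflection $s_i$ acts on the first factor as it does for $SL(2)$, with $x=\alpha_i(\mathbf a)$, and trivially on the second.*
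2. *For $e,e'\in E^n$ we have $\varepsilon_1\varepsilon_2(e,e')\in\mathbb C$, and different $E^n$ are orthogonal. Monomials with different numbers of factors are orthogonal, and*
$$(e_1\cdots e_r,\,e'_1\cdots e'_r)=\sum_{\sigma\in S_r}\prod_j(e_j,e'_{\sigma(j)}).$$
3. *The value $(u_i^n,u_i^n)$ equals the value $(u^n,u^n)$ for $SL(2)$.*

*Proof.* (1) The isomorphism (4.1) for $L_i$ is $L_i\times(\mathbb C^*)^2$-equivariant. It gives
$$\bigoplus_dH^*_{\mathbb T}(K^d_{L_i})=\Bigl(\bigoplus_d\operatorname{IH}^*_{\mathbb T}(\mathcal U^d_{SL(2)})\Bigr)\otimes\operatorname{Sym}E_{L_i},$$
with $s_i$ acting only on the first factor. Forgetting supports maps this space $s_i$-equivariantly to $V$.

The morphism $\Phi'(t\,e_1\cdots e_r)$ carries the product $u^{n_1}\cdots u^{n_s}$ to $u_i^{n_1}\cdots u_i^{n_s}e_1\cdots e_r$. It suffices to check this on the disjoint locus, where it holds because $t$ commutes with gluing. So the tensor decomposition above is the one in the statement.

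(2) The pairing (3.1) and $\tau$ give morphisms of perverse sheaves $K^d\to\mathbb DK^d$ which commute with gluing. Compose such a morphism with one product and with the dual of another. The result is a morphism $\operatorname{add}_*\mathbb C[2r]\to\operatorname{add}'_*\mathbb C[2r']$. It vanishes unless the two partitions agree, since otherwise these sheaves have no common simple summand.

If the partitions agree, the morphism is a linear combination of permutations $\sigma$ of equal parts. For $r=1$ it is a scalar $\beta(e,e')$. In general, looking at a disjoint point shows that the coefficient of $\sigma$ is $\prod_j\beta(e_j,e'_{\sigma(j)})$. Now use $\int_{(\mathbb A^2)^r}1=(\varepsilon_1\varepsilon_2)^{-r}$.

(3) The attracting and repelling manifolds of $\gamma_i$ meet transversally along $\operatorname{Bun}^n_{SL(2)}$. So (3.1), composed with the two Thom maps, is the Poincaré pairing of $\operatorname{IC}^n_{L_i}$. The automorphism $\tau$ exchanges the Thom maps and restricts to an automorphism of $SL(2)$ inverting its torus. ∎

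## 5. Hyperbolic restriction for $SL(2)$

In this section $G=SL(2)$, $x=\alpha(\mathbf a)$, and $s$ is the nontrivial element of $W$.

### 5.1. The theorem of Maulik and Okounkov

Let $\pi\colon\widetilde{\mathcal U}^d\to\mathcal U^d$ be the semismall resolution by framed torsion free sheaves of rank two. Gluing lifts to it. The sheaf $\operatorname{IC}^d$ is canonically a summand of $\pi_*\mathbb C[4d]$. This embeds $V^d$ in the localized cohomology of $\widetilde{\mathcal U}^d$, compatibly with $s$ and with the twisted pairing.

The $T$-fixed locus is $Z^d=\bigsqcup_{d'+d''=d}\operatorname{Hilb}^{d'}\times\operatorname{Hilb}^{d''}$. The sheaves $\mathcal H^d=\pi_*\mathbb C_{Z^d}[2d]$ on $S^d\mathbb A^2$ are perverse and semisimple, and they have products as in §4.1. The space $\operatorname{Hom}(\delta_n,\mathcal H^n)$ has a basis $p_n,p'_n$. Up to sign, these are the classes of the loci of subschemes supported at one point, in the first and second factor. Their products are the monomials created by the Grojnowski–Nakajima operators, and
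$$\bigoplus_dH^*_{\mathbb T}(Z^d)=\mathbf A_T[p_n,p'_n\mid n>0];$$
see [N1, Ch. 8–9].

Let $\operatorname{Stab}\colon H^*_{\mathbb T}(Z^d)\to H^*_{\mathbb T}(\widetilde{\mathcal U}^d)$ be the stable envelope for the standard polarization. It is an isomorphism after localization, and it has the following properties.

**(S1)** [MO, Theorem 3.3.4] Its image is supported on $\pi^{-1}(\mathcal A)$. If $z$ does not involve $x$, then $(\operatorname{Stab}z)|_{Z^d}=\eta(z)\,x^d+{}$lower powers of $x$. Here $\eta$ multiplies by a sign of the form $(\pm1)^{d'}(\pm1)^{d''}$, so it is a ring automorphism.

**(S2)** [MO, Theorem 4.4.1] The twisted pairing pulls back to the form given by the formula of Lemma 4.2(2), with $(p_n,p'_n)=(p_n',p_n)=-n/\varepsilon_1\varepsilon_2$ and $(p_n,p_n)=(p'_n,p'_n)=0$. This is the duality of opposite stable envelopes, combined with the exchange of the two factors by $\tau$.

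**(S3)** [MO, Theorem 14.3.1] In these coordinates $s$ acts by $z(x)\mapsto(1\otimes R(x))\,z(-x)$ on $\mathbb C[p_n+p'_n]\otimes\mathbb C[p_n-p'_n]$, where $p_n-p'_n$ is identified with $P_{-n}(\alpha)$.

Passing to the opposite chamber changes the sign of $Q$ in (S3). We fix $\varsigma$ so that (S3) holds as written.

### 5.2. Comparison

**Proposition 5.1.** *The vectors $u^n$ can be normalized so that $(u^n,u^n)=2n/\varepsilon_1\varepsilon_2$ and, with $u^n=P_{-n}(\alpha)$, the reflection $s$ acts on $V$ by $v(x)\mapsto R(x)v(-x)$.*

*Proof.* Forgetting supports and restricting to $Z^d$ gives an equivariant morphism $K^d\to\mathcal H^d[2d]$. As $T$ acts trivially on $S^d\mathbb A^2$, it is a polynomial in $x$, whose coefficient of $x^j$ is a morphism $K^d\to\mathcal H^d[2d-2j]$. By perversity, $j\le d$.

Let $g\colon K^d\to\mathcal H^d$ be the coefficient of $x^d$. Leading coefficients multiply, so $g$ commutes with gluing. It therefore takes products to products.

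Let $y\in\operatorname{Sym}E$ have instanton number $d$, and put $z=\operatorname{Stab}^{-1}y$. For any monomial $z'$, the supports of $\tau\operatorname{Stab}z'$ and $y$ meet over $S^d\mathbb A^2$. So their pairing lies in $\mathbf F[x]$. By (S2), $z$ is a polynomial in $x$ over $\mathbf F$. Comparing restrictions to $Z^d$ and using (S1), we get $z=\eta g(y)+O(x^{-1})$. Hence $z=\eta g(y)$.

Thus $\operatorname{Stab}^{-1}$ restricts to a ring embedding of $\operatorname{Sym}E$, which sends $E^n$ to a line in $\mathbb Cp_n\oplus\mathbb Cp'_n$. Since $V$ is stable under $s$, letting $x\to\infty$ in (S3) shows that this line is stable under $p_n\leftrightarrow p'_n$. The vector $p_n+p'_n$ is $s$-invariant, so Lemma 3.5 excludes it. We may therefore normalize $u^n$ to have image $p_n-p'_n$. Now apply (S2) and (S3). ∎

## 6. The $\mathscr W$-algebra representation

### 6.1. The braid relations

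We return to general $G$, with $u^n$ normalized as in Proposition 5.1.

**Proposition 6.1.** *There are isomorphisms $E^n\cong\mathfrak h$ with the following property. Under the isomorphism $V\cong\mathcal F$ which sends $e\in E^n$ to $P_{-n}(e)$, each $s_i$ becomes $S_i$, and the twisted Poincaré pairing becomes the Fock form.*

*Proof.* By Lemma 4.2(1) and Proposition 5.1,
$$(s_iv)(\mathbf a)=R'_i(\alpha_i(\mathbf a))\,v(s_i\mathbf a),$$
where $R'_i(x)=R(x)\otimes1$ on $\mathbb C[u^1_i,u_i^2,\dots]\otimes\operatorname{Sym}E_{L_i}$. The limit $\bar s_i=R'_i(\infty)$ is the ring automorphism which negates each $u^n_i$ and fixes $E_{L_i}$.

The relations of $W$ give
$$R'_i(x)R'_j(y)=R'_j(y)R'_i(x)$$
for distinct non-adjacent vertices, and
$$R'_i(x)R'_j(x+y)R'_i(y)=R'_j(y)R'_i(x+y)R'_j(x)$$
for adjacent ones. Letting $y\to\infty$ in the second relation gives
$$R'_i(x)=(\bar s_j\bar s_i)\,R'_j(x)\,(\bar s_j\bar s_i)^{-1}.\tag{6.1}$$
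Letting also $x\to\infty$, we see that the $\bar s_i$ define a representation of $W$ on each $E^n$.

By Proposition 4.1, this representation has dimension $\ell$ and no invariants. So it has no coinvariants, and the vectors $u^n_i$ form a basis. Write $\bar s_iu^n_j=u^n_j-c_{ij}u^n_i$. On the plane spanned by $u^n_i$ and $u^n_j$, the operator $\bar s_i\bar s_j$ is not the identity and has determinant $1$ and trace $c_{ij}c_{ji}-2$.

For non-adjacent vertices this operator has order $2$, so it is $-1$, and $c_{ij}=c_{ji}=0$. For adjacent vertices it has order $3$, so $c_{ij}c_{ji}=1$. The Dynkin diagram is a tree, so rescaling the basis turns $(c_{ij})$ into the Cartan matrix. Hence there is an isomorphism of $W$-modules $E^n\cong\mathfrak h$ sending $u_1^n$ to $\alpha_1$. It sends $E^n_{L_1}$, the fixed space of $\bar s_1$, to $\alpha_1^\perp$.

With these isomorphisms $R'_1=R_1$. For adjacent vertices $s_js_i\alpha_j=\alpha_i$. So (6.1) and (2.2) show that $R'_j=R_j$ implies $R'_i=R_i$. As the diagram is connected, $s_i=S_i$ for all $i$.

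Finally, for $e,e'\in E^n$ we have $(s_ie,s_ie')=(e,e')$. Letting $\alpha_i(\mathbf a)\to\infty$ shows that the form on $E^n$ is invariant under $\bar s_i$, so it is proportional to $e\cdot e'$. By Lemma 4.2(3) and Proposition 5.1 it equals $n\,e\cdot e'/\varepsilon_1\varepsilon_2$. By Lemma 4.2(2), the pairing on $V$ is the Fock form. ∎

### 6.2. Proof of Theorem 1.1(1)–(3)

Let $\mathscr W$ act on $V$ through $V\cong\mathcal F$. Its modes commute with every $S_i=s_i$, so they preserve $V^W=M_{\mathbf F_G}(\mathbf a)$. Statements (1) and (2) follow from Lemma 2.1 and Proposition 6.1. By (W1), $L_0$ acts on $V^d$ by
$$d+\frac{Q^2\,\rho\cdot\rho-\mathbf a\cdot\mathbf a}{2\varepsilon_1\varepsilon_2},$$
which is (3). ∎

## 7. Whittaker state

### 7.1. Behaviour at infinity

For a rational function of $\mathbf a$ with coefficients in $\mathbf F$, let $\deg$ be the degree of the numerator minus that of the denominator. Write $|1^d\rangle=\sum_{r}c_{d,r}$, where $c_{d,r}\in\mathbf A_T[1/f]\otimes\operatorname{Sym}^rE$; this is possible by Lemma 3.1.

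By (4.2), the coefficients of $c_{d,r}$ are homogeneous of degree $r-dh$ in $(\mathbf a,\varepsilon_1,\varepsilon_2)$. Since $f(\mathbf a,0,0)\ne0$, we get
$$\deg c_{d,r}\le r-dh,\tag{7.1}$$
and the part of degree $r-dh$ is obtained by setting $\varepsilon_1=\varepsilon_2=0$. Put $\xi=c_{1,1}(\mathbf a,0,0)$.

**Lemma 7.1.** *We have $c_{d,d}(\mathbf a,0,0)=\xi^d/d!$.*

*Proof.* Pass to $T$-equivariant cohomology, and take the stalk at a point $z=x_1+\dots+x_d$ whose first coordinates are distinct. Monomials with fewer than $d$ factors vanish there. A monomial $e_1\cdots e_d$ with $e_j\in E^1$ restricts to $\sum_\sigma e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(d)}$.

By Lemma 3.1, the map from the stalk of $K^d$ to that of $\operatorname{IC}^d$ is an isomorphism after localization. By gluing, this map and the germ of $|1^d\rangle$ are $d$-fold tensor products of the corresponding objects for $d=1$. So $c_{d,d}(\mathbf a,0,0)$ restricts to $\xi^{\otimes d}$, as does $\xi^d/d!$. ∎

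### 7.2. Proof of Theorem 1.1(4)

For $v=\sum_rv_r$ with $v_r\in\mathbf F[\mathfrak h]\otimes\operatorname{Sym}^rE$, put $\operatorname{ord}v=\max_r(\deg v_r+r)$. The operator $P_n$ raises the order by at most $1$ if $n\le0$, and lowers it if $n>0$. A mode of a state of weight $\Delta$ is a sum of products of at most $\Delta$ operators $P_n$. So it raises the order by at most $\Delta$.

**Lemma 7.2.** *Let $v\in V^d$ be obtained from $|\mathbf a\rangle$ by applying modes of $\mathscr W$.*

1. *If $\operatorname{ord}v<dh$, then $(|1^d\rangle,v)=0$.*
2. *If $v=(W^{(\ell)}_{-1})^d|\mathbf a\rangle$, then $(|1^d\rangle,v)=c^d$, where $c\in\varepsilon_1^{-h}\,\mathbb C(k)^*$ is independent of $d$.*

*Proof.* The vector $v$ is $W$-invariant and has coordinates in $\mathbf F[\mathfrak h]$. After multiplication by a nonzero element of $\mathbf A$, it satisfies the hypothesis of Lemma 3.4. Hence $(|1^d\rangle,v)$ is a polynomial in $\mathbf a$. By (7.1) and Lemma 4.2(2), its degree is at most $\operatorname{ord}v-dh$. This proves (1).

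In case (2), $\operatorname{ord}v\le dh$, so the pairing is constant and is determined by the top-order terms. A term of $W^{(\ell)}_{-1}$ which raises the order by $h$ consists of one $P_{-1}$ and $h-1$ zero modes. By (W2), the part of $v$ of order $dh$ is therefore $\zeta^d$, where
$$\zeta=\varepsilon_1^{1-h}\varepsilon_2\,P_{-1}(\nabla I^{(\ell)}(\mathbf a)).$$
By Lemma 7.1, the pairing equals $(\xi^d/d!,\zeta^d)=(\xi,\zeta)^d$.

Taking $d=1$ shows that $c=(\xi,\zeta)$ is independent of $\mathbf a$. The formula for $\zeta$ gives $c\in\varepsilon_1^{-h}\mathbb C(k)$. If $c$ were zero, then by (1) the nonzero class $|1^1\rangle$ would be orthogonal to the PBW basis of $V^1$. ∎

A PBW vector $W^{(\kappa_1)}_{-n_1}\cdots W^{(\kappa_r)}_{-n_r}|\mathbf a\rangle$ in $V^d$ has order at most
$$\sum_j(d_{\kappa_j}+1)\le rh\le dh .$$
Both inequalities are equalities only for $(W^{(\ell)}_{-1})^d|\mathbf a\rangle$.

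Now let $0<n\le d$, and let $v\in V^{d-n}$ be a PBW vector. We have
$$(W^{(\kappa)}_n|1^d\rangle,\,v)=(|1^d\rangle,\,\theta(W^{(\kappa)}_n)v).$$
Here $\theta(W^{(\kappa)}_n)$ is $(-1)^{d_\kappa+1}W^{(\kappa)}_{-n}$ plus modes of states of $\mathscr W$ of smaller weight. By Lemma 7.2, the pairing vanishes unless $\kappa=\ell$, $n=1$ and $v=(W^{(\ell)}_{-1})^{d-1}|\mathbf a\rangle$. In that case it equals $(-1)^hc^d$.

Comparing with Lemma 7.2 for $d-1$, and using nondegeneracy, we get
$$W^{(\kappa)}_n|1^d\rangle=\delta_{\kappa,\ell}\,\delta_{n,1}\,(-1)^hc\,|1^{d-1}\rangle .$$
For $n>d$ both sides are zero. Since $\varepsilon_1^{-1}\varepsilon_2^{1-h}\in\varepsilon_1^{-h}\mathbb C(k)^*$, rescaling $W^{(\ell)}$ gives (4). This completes the proof of Theorem 1.1. ∎

**Remark 7.3.** To obtain the theorem for the pairing $(-1)^{dh}(\ ,\ )$ of [BFN], multiply the isomorphism $\mathcal F\cong V$ by $(\sqrt{-1})^{dh}$ in instanton number $d$. This only multiplies the constant in (4) by a fourth root of unity independent of $d$, which is absorbed by the normalization of $W^{(\ell)}$.

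### 7.3. Universal Verma and Wakimoto modules

The statement without localization [BFN, §8.1] also follows from Lemma 3.4. Put $\widetilde P_n=\varepsilon_1\varepsilon_2P_n$. Let $\mathscr W'\subset\mathscr W$ consist of the states which are polynomials in the $\widetilde P_{-n}$ over $\mathbf A$.

The integral $\mathscr W$-algebra is constructed in [BFN, Appendix B] as a subalgebra of $\mathscr W'$, with generators $\widetilde W^{(\kappa)}$ that are homogeneous of degree $d_\kappa+1$ in $\widetilde P,\varepsilon_1,\varepsilon_2$. We take this construction as given, since it is needed to state the result. Consider the lattices in $V$
$$\bigoplus_d\operatorname{IH}^*_{\mathbb T,c}(\mathcal U^d)\ \subset\ \bigoplus_dH^*_{\mathbb T,c}(K^d)\ \subset\ \bigoplus_dH^*_{\mathbb T}(K^d)\ \subset\ \bigoplus_d\operatorname{IH}^*_{\mathbb T}(\mathcal U^d).$$

**Proposition 7.4.** *All four lattices are stable under $\mathscr W'$. The first is free over $\mathbf A_T$ on the PBW vectors in the $\widetilde W^{(\kappa)}_{-n}$, so it is the universal Verma module. The second is the universal Wakimoto module $\mathbf A_T[\widetilde P_{-n}]|\mathbf a\rangle$. The third and fourth are the duals of the second and first.*

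*Proof.* The module $H^*_{\mathbb T,c}((\mathbb A^2)^r)$ is generated by $(\varepsilon_1\varepsilon_2)^r$. This identifies the second lattice, which is clearly $\mathscr W'$-stable and dual to the third. The first and fourth are dual by Verdier duality and freeness.

Vectors obtained from $|\mathbf a\rangle$ by modes of $\mathscr W'$ are $W$-invariant and lie in the second lattice. By Lemma 3.4 they lie in the first. The PBW vectors are linearly independent, and $\widetilde W^{(\kappa)}_{-n}$ has cohomological degree $2(d_\kappa+1)$. By the graded form of [BFG, Theorem 7.10], $\bigoplus_d\operatorname{IH}^*_c(\mathcal U^d)$ has the character of a symmetric algebra with one generator of instanton number $n$ and degree $2(d_\kappa+1)$ for each $n>0$ and each $\kappa$.

So the PBW vectors span the first lattice, which is therefore $\mathscr W'$-stable. The dual lattices are stable because $L_1$ preserves $\mathscr W'$, so that $\theta$ preserves the span of its modes. ∎

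## References

[AGT] L. F. Alday, D. Gaiotto, Y. Tachikawa, *Liouville correlation functions from four-dimensional gauge theories*, Lett. Math. Phys. 91 (2010).

[Ar] T. Arakawa, *Representation theory of $\mathscr W$-algebras*, Invent. Math. 169 (2007).

[BF] A. Braverman, M. Finkelberg, *Dynamical Weyl groups and equivariant cohomology of transversal slices in affine Grassmannians*, arXiv:1010.2135.

[BFG] A. Braverman, M. Finkelberg, D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, Progr. Math. 244 (2006); arXiv:math/0301176.

[BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Instanton moduli spaces and $\mathscr W$-algebras*, Astérisque 385 (2016); arXiv:1406.2381.

[BL] J. Bernstein, V. Lunts, *Equivariant sheaves and functors*, Lecture Notes in Math. 1578, Springer, 1994.

[Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[FB] E. Frenkel, D. Ben-Zvi, *Vertex algebras and algebraic curves*, 2nd ed., AMS, 2004.

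[FHL] I. Frenkel, Y.-Z. Huang, J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993).

[Ga] D. Gaiotto, *Asymptotically free $\mathcal N=2$ theories and irregular conformal blocks*, arXiv:0908.0307.

[KMST] C. Keller, N. Mekareeya, J. Song, Y. Tachikawa, *The ABCDEFG of instantons and W-algebras*, JHEP 03 (2012).

[MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019); arXiv:1211.1287.

[N1] H. Nakajima, *Lectures on Hilbert schemes of points on surfaces*, AMS, 1999.

[N2] H. Nakajima, *Quiver varieties and tensor products, II*, in: Symmetries, integrable systems and representations, Springer, 2013.

[N3] H. Nakajima, *Lectures on perverse sheaves on instanton moduli spaces*, arXiv:1604.06316.

[SV] O. Schiffmann, E. Vasserot, *Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$*, Publ. Math. IHÉS 118 (2013).
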